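\documentclass{siamltex704}
\title{Steady wind waves from one coercivity inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,stmaryrd,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\jump}[1]{\left\llbracket{#1}\right\rrbracket}
\newcommand{\pfthm}[1]{\emph{Proof of Theorem #1. }}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tp}{\widetilde{\psi}}
\newtheorem{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
Walsh, B\"uhler and Shatah proved that periodic traveling waves bifurcate from laminar air--water flows with a vortex sheet on the interface and general vorticity in a lidded atmosphere. We give a short proof based on Fourier series, the Lax--Milgram lemma and the implicit function theorem. It needs no Schauder estimates and no Fredholm theory, and it gives an analytic curve that contains all non-laminar solutions in a piecewise $C^1$ neighborhood. The argument also covers an unbounded atmosphere of constant vorticity.
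\end{abstract}

\begin{keywords} wind waves, interfacial waves, vorticity, local bifurcation \end{keywords}

\section{Introduction}

The simplest inviscid model of wind over water consists of two fluids whose tangential velocities disagree on the surface between them. Walsh, B\"uhler and Shatah \cite{WBS} showed that this system carries exact periodic traveling waves. Their main theorem allows a general vorticity profile in an atmosphere with a rigid lid, and it describes all the waves near the point of bifurcation. Our purpose is to derive that theorem from a single coercivity inequality. References to statements in \cite{WBS} are to its arXiv version.

\subsection{Eulerian formulation}

In a frame moving with the wave speed $c$, the air and the water occupy
\[ \Omega_1=\{\eta(x)<y<\ell\},\qquad \Omega_2=\{-d<y<\eta(x)\}. \]
As in \cite{WBS}, the period is normalized so that $x\in\T:=\R/2\pi\mathbb Z$, and $\eta$ is even with mean zero. Each fluid has constant density $\rho$ and obeys the steady incompressible Euler equations, and the water is irrotational. The relative velocity $(u-c,v)$ is tangent to the bed, the lid and the interface, and the pressure is continuous. We write $\jump{\cdot}$ for the value on the air side of the interface minus the value on the water side, and put
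\[ G:=-g\jump{\rho}, \]
where $g$ is the acceleration of gravity.

\subsection{Informal statement of results}

\begin{romannum}
\item With a lid, the local bifurcation condition of \cite{WBS} yields an analytic curve of classical waves, which contains every nearby non-laminar solution. This is Theorem \ref{main}. It includes the main result \cite[Theorem 4.1]{WBS} and its irrotational case \cite[Theorem 3.1]{WBS}.
\item The same holds for an unbounded atmosphere of constant vorticity, where a critical layer may occur. This is Theorem \ref{unb}, which corresponds to \cite[Theorems 5.1 and 6.1]{WBS}. Section \ref{sec:unb} is not needed for (i).
\end{romannum}
The hypotheses of Theorems 3.1, 5.1 and 6.1 of \cite{WBS} contain sign errors, which we correct in Remarks \ref{rem:sign} and \ref{rem:sign2}.

The proof rests on two observations. First, we compare each wave with the laminar flow of the \emph{same mean depth} and leave the Bernoulli constant free. The whole problem, including the jump condition, then becomes one weak equation. Its linearization is a symmetric form that is coercive once the first Fourier coefficient of the interface is fixed. Second, the coefficients of this form do not depend on the horizontal variable. The energy estimate therefore controls all horizontal derivatives, and the equation supplies the vertical ones. The same energy estimate gives local uniqueness.

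We now compare this with earlier work. The proof in \cite{WBS} follows Constantin--Strauss \cite{CS04} and Walsh \cite{W09}. It uses Schauder theory for transmission problems, finds the range of the linearized operator by an approximation argument, differentiates a Sturm--Liouville eigenvalue in the parameter, and treats the zero mode separately. None of these steps is needed here. The related constructions in \cite{CS11,MM,Mat}, and the recent two-layer theory of Fan, Mao and Wang \cite{FMW}, likewise verify the Fredholm hypotheses of the Crandall--Rabinowitz theorem in H\"older spaces.

Several of our ingredients are borrowed. Weak formulations in streamline coordinates go back to Turner \cite{Tu} and Amick--Turner \cite{AT}, and the divergence form of the height equation is that of \cite{CS11}; see also \cite{MM,VZ}. Waves of prescribed mean depth were constructed by Henry \cite{He}. For two layers of constant vorticity, Matioc \cite{Mat} eliminated the Bernoulli constant by averaging. Reducing to a scalar equation and dividing by the amplitude is the classical argument behind \cite{CR}. Recovering normal derivatives from tangential ones, and comparing a rough solution with a smooth one in the energy norm, are also standard devices. Our contribution is to combine these so that the linear theory reduces to Lemmas \ref{coercive} and \ref{solve}.

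\section{Formulation}

\subsection{Height equation formulation}

Define the stream function by $(\psi_y,-\psi_x)=\sqrt{\rho}\,(u-c,v)$. When $u<c$, it satisfies $-\Delta\psi=\gamma(\psi)$ for a vorticity function $\gamma$, and Bernoulli's law gives $\jump{|\nabla\psi|^2}-2G(\eta+d)=Q$ for a constant $Q$. In the coordinates $(q,p)=(x,-\psi)$, the bed, the interface and the lid lie at prescribed levels $p_0<p_1<0$. Set
\[ J_1=(p_1,0),\quad J_2=(p_0,p_1),\quad D_i=\T\times J_i,\quad D=\T\times(p_0,0),\quad I=\T\times\{p_1\}. \]
Fix $\alpha\in(0,1)$. We assume that $\gamma(-p)$ is of class $C^\alpha$ on $\overline{J_1}$ and vanishes on $J_2$. The height $h=y+d$ satisfies
\be\label{height}
\left\{\begin{array}{ll}
(1+h_q^2)h_{pp}-2h_qh_ph_{pq}+h_p^2h_{qq}+\gamma(-p)h_p^3=0 & \textrm{in } D_1\cup D_2,\\[3pt]
\jump{(1+h_q^2)/h_p^2}-2Gh=Q & \textrm{on } I,\\[3pt]
h=0 & \textrm{on } p=p_0,\\[3pt]
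h=\ell+d(h) & \textrm{on } p=0,
\end{array}\right.
\ee
where $d(h)$ is the mean of $h$ over $I$. This is the problem for which the main theorem of \cite{WBS} is stated. The physical flow is recovered from
\[ \eta=h|_I-d(h),\qquad (u-c,v)=-\frac{(1,h_q)}{\sqrt\rho\,h_p}. \]

By a \emph{solution} we mean a pair $(Q,h)$ satisfying \eqref{height}, where $h\in C(\overline D)$ is even in $q$, lies in $C^1(\overline{D_i})\cap C^2(D_i)$, and has $h_p>0$ on $\overline{D_i}$ for $i=1,2$. This class contains the one used in \cite{WBS}. A solution is \emph{laminar} if it is independent of $q$.

\subsection{Function spaces}

The energy spaces are
\[ E=\Big\{m\in H^1_0(D): m \textrm{ even in } q,\ \int_I m\,dq=0\Big\},\quad
E_0=\Big\{m\in E:\int_I m\cos q\,dq=0\Big\}, \]
with norm $\|m\|_E=\|\nabla m\|_{L^2(D)}$. Let $A$ be the space of functions whose restriction to each $D_i$ belongs to
\[ H^1(J_i;H^4(\T))\cap L^2(J_i;H^5(\T)). \]
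No matching on $I$ is required. Elements of $H^1(J_i;H^4)$ are bounded and continuous with values in $H^4$, and
\[ \|f_1f_2\|_{H^k}\le C\big(\|f_1\|_{H^4}\|f_2\|_{H^k}+\|f_1\|_{H^k}\|f_2\|_{H^4}\big),\qquad k=4,5. \]
By the product rule in $p$, it follows that $A$ is a Banach algebra, up to an equivalent norm. It embeds in $L^\infty(D)$. Finally, let
\[ X=\{m\in E:\nabla m\in A^2\},\qquad X_0=X\cap E_0,\qquad \|m\|_X=\|\nabla m\|_{A^2}. \]

\section{Local bifurcation with a lidded atmosphere}

Suppose that $\Gamma$ is a positive function on $[p_1,0]$ satisfying the compatibility condition
\be\label{compat} (\Gamma^2)_p=2\gamma(-p),\qquad \int_{p_1}^0\frac{dp}{\Gamma(p)}=\ell. \ee
It is called $\Gamma_{\rm rel}$ in \cite{WBS}. For $\lambda>0$, let $a=a_\lambda$ equal $\Gamma$ on $J_1$ and $\lambda$ on $J_2$. Then
\[ H_\lambda(p)=\int_{p_0}^p\frac{dr}{a(r)},\qquad Q_\lambda=\Gamma(p_1)^2-\lambda^2-2G\,\frac{p_1-p_0}{\lambda} \]
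is a laminar solution. Its depth is $(p_1-p_0)/\lambda$, and its relative circulation $1/\partial_pH_\lambda$ in the air is $\Gamma$. The \emph{local bifurcation condition} of \cite{WBS} is
\be\label{LBC}\tag{LBC}
\inf_{\lambda>0}\ \inf_{0\ne M\in H^1_0(p_0,0)}\frac{\int_{p_0}^0a^3M_p^2\,dp-GM(p_1)^2}{\int_{p_0}^0aM^2\,dp}<-1.
\ee

\begin{theorem}[Local bifurcation with a lid]\label{main}
Assume \eqref{compat} and \eqref{LBC}. There exist $\lambda^*>0$ and a real-analytic curve
\[ (-\epsilon,\epsilon)\ni s\mapsto (Q(s),h(s))\in\R\times C^{2+\alpha}(\overline{D_1})\times C^{2+\alpha}(\overline{D_2}) \]
of solutions of \eqref{height} with the following properties.
\begin{romannum}
\item $(Q(0),h(0))=(Q_{\lambda^*},H_{\lambda^*})$. The interface is $\eta(s)=s\cos q+O(s^2)$, and the solution is non-laminar for $s\neq0$.
\item Every non-laminar solution for which $h$ is sufficiently close to $H_{\lambda^*}$ in $C^1(\overline{D_1})\times C^1(\overline{D_2})$ lies on the curve.
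\end{romannum}
\end{theorem}

The topology in which the curve is analytic is stronger than the one in \cite{WBS}, and the topology in (ii) is weaker. Both existence and uniqueness therefore hold in the spaces used there.

\subsection{Laminar flows and the weak form}

Given a solution $h$, choose $\lambda=(p_1-p_0)/d(h)$, so that $h$ and $H_\lambda$ have the same mean depth. Then
\[ h=H_\lambda+m,\qquad m\in E. \]
Conversely, any function of this form satisfies the last two conditions of \eqref{height}. Introduce the vector field
\[ V=\left(\frac{h_q}{h_p},\ \frac{a^2}{2}-\frac{1+h_q^2}{2h_p^2}\right)
=\left(\frac{am_q}{1+am_p},\ \frac{a^2}{2}\Big(1-\frac{1+m_q^2}{(1+am_p)^2}\Big)\right). \]

\begin{lemma}[Weak form]\label{weak}
Let $m\in E$ belong to $C^1(\overline{D_i})\cap H^2_{\rm loc}(D_i)$, with $h_p>0$ on $\overline{D_i}$, for $i=1,2$. Then $h=H_\lambda+m$ satisfies \eqref{height} for some $Q$, with the first equation holding almost everywhere, if and only if
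\be\label{weakeq} \iint_D V\cdot\nabla\zeta\,dq\,dp-G\int_I m\zeta\,dq=0\qquad\textrm{for all }\zeta\in E. \ee
In that case $Q=Q_\lambda-\pi^{-1}\int_I\jump{V_2}\,dq$.
\end{lemma}

\begin{proof}
Since $(a^2)_p=2\gamma(-p)$ in both layers, the left side of the first equation in \eqref{height} equals $h_p^3\operatorname{div}V$. The second equation reads
\[ \jump{V_2}+Gm=\tfrac12(Q_\lambda-Q)\qquad\textrm{on } I. \]
As $\operatorname{div}V$ is even, it vanishes in $D_i$ exactly when \eqref{weakeq} holds for all $\zeta\in E$ compactly supported in $D_i$. If it vanishes in both layers, the left side of \eqref{weakeq} equals $-\int_I(\jump{V_2}+Gm)\zeta\,dq$. This is zero for all $\zeta\in E$ exactly when the even function $\jump{V_2}+Gm$ is constant. Averaging over $I$ gives $Q$.
\end{proof}

\subsection{Linearized problem}

Because $V=(am_q,a^3m_p)+O(|\nabla m|^2)$, the linearization of \eqref{weakeq} at $m=0$ is the symmetric form
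\be\label{form} \B_\lambda(m,\zeta)=\iint_D(am_q\zeta_q+a^3m_p\zeta_p)\,dq\,dp-G\int_Im\zeta\,dq. \ee
For $n\geq1$, let
\[ \kappa_n(\lambda)=\min\Big\{\int_{p_0}^0(a^3M_p^2+n^2aM^2)\,dp:\ M\in H_0^1(p_0,0),\ M(p_1)=1\Big\}. \]
The minimum is attained, since we are minimizing a Hilbert norm on a closed affine subspace. Hence $\kappa_1<\kappa_2<\cdots$.

The two layers can be minimized separately, and for $n=1$ the minimizer in the water is a multiple of $\sinh((p-p_0)/\lambda)$. Thus
\be\label{kappa} \kappa_1(\lambda)=\kappa_{\rm air}+\lambda^2\coth\frac{p_1-p_0}{\lambda}, \ee
where the contribution $\kappa_{\rm air}$ of the air does not depend on $\lambda$. The last term increases strictly from $0$ to $\infty$. Clearing the denominator in \eqref{LBC} shows that it holds exactly when $\kappa_1(\lambda)<G$ for some $\lambda$. So \eqref{LBC} is equivalent to $\kappa_{\rm air}<G$, and it provides a unique $\lambda^*>0$ with
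\[ \kappa_1(\lambda^*)=G. \]
Let $M$ be the minimizer for $\kappa_1(\lambda^*)$, and put $\varphi^*=M(p)\cos q$ and $\B=\B_{\lambda^*}$. Since $M(p_1)=1$, we have $E=\R\varphi^*\oplus E_0$. In the next two proofs, $a$ and $\kappa_n$ are evaluated at $\lambda^*$.

\begin{lemma}[Coercivity]\label{coercive}
\begin{romannum}
\item $\varphi^*\in X$, and $\B(\varphi^*,\zeta)=0$ for all $\zeta\in E$.
\item There is $c_0>0$ such that $\B(w,w)\ge c_0\|w\|_E^2$ for all $w\in E_0$.
\item $\partial_\lambda\B_\lambda(\varphi^*,\varphi^*)\neq0$ at $\lambda=\lambda^*$.
\end{romannum}
\end{lemma}

\begin{proof}
(i) For $N\in H^1_0(p_0,0)$, the function $N-N(p_1)M$ is an admissible variation of $M$. Therefore
\[ \int_{p_0}^0(a^3M_pN_p+aMN)\,dp=\kappa_1N(p_1)=GN(p_1). \]
Taking for $N$ the first cosine coefficient of $\zeta$ gives $\B(\varphi^*,\zeta)=0$. Also $(a^3M_p)_p=aM$ in each layer, so $M\in H^2(J_i)$ and $\varphi^*\in X$.

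(ii) Write $w=\sum_{n\ge0}w_n(p)\cos nq$. Then $w_0(p_1)=w_1(p_1)=0$, and for $n\ge2$,
\[ Gw_n(p_1)^2=\kappa_1w_n(p_1)^2\le\frac{\kappa_1}{\kappa_2}\int_{p_0}^0\big(a^3(w_n')^2+n^2aw_n^2\big)\,dp. \]
Summing over $n$, we obtain
\[ \B(w,w)\ge\Big(1-\frac{\kappa_1}{\kappa_2}\Big)\iint_D(aw_q^2+a^3w_p^2)\,dq\,dp. \]

(iii) The derivative is $\iint_{D_2}\big((\varphi^*_q)^2+3(\lambda^*)^2(\varphi^*_p)^2\big)\,dq\,dp>0$.
\end{proof}

\begin{lemma}[Solvability]\label{solve}
For each $F\in L^2(D)^2$ there is a unique $w=\K F\in E_0$ such that
\[ \B(w,\zeta)=\iint_DF\cdot\nabla\zeta\,dq\,dp\qquad\textrm{for all }\zeta\in E_0. \]
The operator $\K$ is bounded from $L^2(D)^2$ to $E_0$, and from $A^2$ to $X_0$.
\end{lemma}

\begin{proof}
Existence, uniqueness and the first bound follow from Lemma \ref{coercive}(ii) and the Lax--Milgram lemma. Now let $F\in A^2$. We may assume that $F_1$ is odd and $F_2$ is even in $q$, since the other parts do not contribute.

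The projection $P_n$ onto the frequencies $\pm n$ in $q$ preserves $E_0$, commutes with $\nabla$, and is symmetric for both $\B$ and the $L^2$ product. Hence $P_nw=\K P_nF$, and $\|P_n\nabla w\|_{L^2}^2\le C\|P_nF\|_{L^2}^2$. Multiplying by $(1+n^2)^5$ and summing bounds $\nabla w$ in $L^2(J_i;H^5)$. In particular, $w_{qq}$ and $w_{qp}$ are bounded in $L^2(J_i;H^4)$. Test functions supported in $D_i$ give
\[ (a^3w_p)_p=\operatorname{div}F-aw_{qq}\qquad\textrm{in } D_i. \]
Since $a$ is positive and $C^1$ on $\overline{J_i}$, this bounds $w_{pp}$ in $L^2(J_i;H^4)$ as well. Thus $\|w\|_X\le C\|F\|_{A^2}$.
\end{proof}

\subsection{Proof of local bifurcation}

With $R(\lambda,m):=V-(a_{\lambda^*}m_q,a_{\lambda^*}^3m_p)$, equation \eqref{weakeq} becomes
\be\label{abstract} \B(m,\zeta)+\iint_DR(\lambda,m)\cdot\nabla\zeta\,dq\,dp=0\qquad\textrm{for all }\zeta\in E. \ee
We use only the following two properties of $R$.

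\smallskip
\noindent(R1) $R:\R\times X\to A^2$ is analytic near $(\lambda^*,0)$, with $R(\lambda,0)=0$, $R_m(\lambda^*,0)=0$, and
\[ \iint_D\big(R_m(\lambda,0)m\big)\cdot\nabla\zeta\,dq\,dp=\B_\lambda(m,\zeta)-\B(m,\zeta). \]

\noindent(R2) If $\delta$ is small, $m,\widetilde m\in E$, and $|\lambda-\lambda^*|,\ \|\nabla m\|_{L^\infty},\ \|\nabla\widetilde m\|_{L^\infty}\le\delta$, then
\[ \|R(\lambda,m)-R(\lambda,\widetilde m)\|_{L^2}\le C\delta\|m-\widetilde m\|_E. \]

For (R1), expand $1/(1+am_p)$ as a geometric series in the algebra $A$, noting that $a$ is affine in $\lambda$. Property (R2) is the pointwise mean value theorem, since the derivative of $R$ with respect to $\nabla m$ is $O(\delta)$.

\begin{lemma}[Reduction]\label{reduce}
Equation \eqref{abstract} has an analytic curve of solutions $s\mapsto(\lambda(s),m(s))\in\R\times X$, defined for small $|s|$, such that $\lambda(0)=\lambda^*$ and $m(s)-s\varphi^*$ is $O(s^2)$ in $X_0$. The curve contains every solution $(\lambda,m)\in\R\times E$ with $m\ne0$ for which $|\lambda-\lambda^*|+\|\nabla m\|_{L^\infty}$ is sufficiently small.
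\end{lemma}

\begin{proof}
Write $m=s\varphi^*+w$ with $w\in E_0$, and test \eqref{abstract} separately against $E_0$ and $\varphi^*$. By Lemma \ref{coercive}(i), it is equivalent to the pair of equations
\begin{align}
w+\K R(\lambda,s\varphi^*+w)&=0,\label{range}\\
\iint_DR(\lambda,s\varphi^*+w)\cdot\nabla\varphi^*\,dq\,dp&=0.\label{scalar}
\end{align}
By (R1) and Lemma \ref{solve}, the left side of \eqref{range} is an analytic map into $X_0$. Its derivative in $w$ at $(s,\lambda,w)=(0,\lambda^*,0)$ is the identity. The implicit function theorem gives an analytic solution $w(s,\lambda)\in X_0$, with $w(0,\lambda)=0$ and $w_s(0,\lambda^*)=0$.

After this substitution, the left side of \eqref{scalar} vanishes at $s=0$. It therefore equals $s\Phi(s,\lambda)$ with $\Phi$ analytic, and by (R1),
\[ \Phi(0,\lambda)=(\B_\lambda-\B)\big(\varphi^*+w_s(0,\lambda),\varphi^*\big). \]
Thus $\Phi(0,\lambda^*)=0$, while $\Phi_\lambda(0,\lambda^*)\ne0$ by Lemma \ref{coercive}(iii). The zeros of $\Phi$ near $(0,\lambda^*)$ form an analytic graph $\lambda=\lambda(s)$, and we set $m(s)=s\varphi^*+w(s,\lambda(s))$.

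Now let $(\lambda,m)$ be any solution with $m\neq0$ and $|\lambda-\lambda^*|+\|\nabla m\|_{L^\infty}\le\delta$. Write $m=s\varphi^*+w$ as before, and put $\widetilde m=s\varphi^*+w(s,\lambda)$. Since $s=\pi^{-1}\int_Im\cos q\,dq$, both $|s|$ and $\|\nabla\widetilde m\|_{L^\infty}$ are $O(\delta)$. Subtracting the two instances of \eqref{range} and using (R2), we find
\[ \|m-\widetilde m\|_E=\big\|\K\big(R(\lambda,m)-R(\lambda,\widetilde m)\big)\big\|_E\le C\delta\|m-\widetilde m\|_E. \]
For small $\delta$ this forces $m=\widetilde m$. Then $s\ne0$, because $m\ne0$. So \eqref{scalar} gives $\Phi(s,\lambda)=0$, that is, $\lambda=\lambda(s)$.
\end{proof}

\pfthm{\ref{main}}
Set $h(s)=H_{\lambda(s)}+m(s)$, and define $Q(s)$ by the formula in Lemma \ref{weak}. For small $s$ we have $h_p>0$, and that lemma shows that \eqref{height} holds, with
\be\label{hpp} h_{pp}=\frac{2h_qh_ph_{pq}-h_p^2h_{qq}-\gamma(-p)h_p^3}{1+h_q^2}\qquad\textrm{almost everywhere in } D_i. \ee

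We read off the regularity from this formula. Since $\nabla h\in C(\overline{J_i};H^4)$, the derivatives $h_{qq}$, $h_{pq}$ and, by \eqref{hpp}, $h_{pp}$ lie in $C(\overline{J_i};H^3)$. Hence $\nabla h\in C^1(\overline{J_i};H^3)$. It follows that $h_q$, $h_p$, $h_{qq}$ and $h_{pq}$ lie in $C^1(\overline{J_i};H^2)\subset C^1(\overline{D_i})$. A second use of \eqref{hpp} gives $h_{pp}\in C^\alpha(\overline{D_i})$. Each step involves only bounded linear maps, products and quotients in Banach algebras, so $h(s)$ is analytic in $s$ with values in $C^{2+\alpha}(\overline{D_i})$.

The interface $\eta(s)=m(s)|_I=s\cos q+O(s^2)$ has first cosine coefficient exactly $s$, which proves (i). For (ii), let $h$ be a non-laminar solution close to $H_{\lambda^*}$. Then $\lambda=(p_1-p_0)/d(h)$ is close to $\lambda^*$, and $m=h-H_\lambda\in E$ is nonzero with small gradient. By Lemmas \ref{weak} and \ref{reduce}, $(Q,h)$ lies on the curve. \qquad\endproof

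\begin{remark}\label{rem:sign}\rm
Condition \eqref{LBC} is also necessary. If it fails, then $\kappa_1(\lambda)>G$ for every $\lambda$, and the proof of Lemma \ref{coercive}(ii) shows that $\B_\lambda$ is coercive on all of $E$. Taking $\zeta=m$ in \eqref{weakeq} then gives $m=0$ whenever $\nabla m$ is small, locally uniformly in $\lambda$.

When $\gamma=0$, we have $\Gamma=|p_1|/\ell$ and $\kappa_{\rm air}=\Gamma^2\coth\ell$, so \eqref{LBC} reads
\[ \Gamma^2\coth\ell+g\jump{\rho}<0. \]
This is the condition used in the proof of \cite[Theorem 3.1]{WBS}. The inequality (ILBC) in the statement of that theorem is printed in the reverse direction.
\end{remark}

\section{Local bifurcation with an unbounded atmosphere}\label{sec:unb}

Now take $\ell=\infty$ and $d=1$. Let $\gamma$ equal a constant $\gamma_0$ in the air and $0$ in the water, and put $\tp=\psi+\gamma y^2/2$. Given $p_0<0$, the problem is
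\be\label{psi}
\left\{\begin{array}{ll}
\Delta\tp=0&\textrm{in }\Omega_1\cup\Omega_2,\\[2pt]
\psi=0,\quad \jump{|\nabla\psi|^2}-2G(\eta+1)=Q&\textrm{on } y=\eta(x),\\[2pt]
\psi=-p_0&\textrm{on } y=-1,\\[2pt]
\nabla\tp\to(0,-\lambda)\ \textrm{ uniformly}&\textrm{as } y\to\infty.
\end{array}\right.
\ee
Here $\eta\in C^1(\T)$ has mean zero, $\psi$ is $C^1$ up to the boundary of each layer, and both are even in $x$. In this section, $a$ equals $\lambda$ in the air and $|p_0|$ in the water. The laminar flows are $\eta=0$, $\tp=-ay$. They have a critical layer when $\gamma_0<0$.

\begin{theorem}[Local bifurcation without a lid]\label{unb}
Suppose that
\be\label{ulbc} p_0^2\coth1-\tfrac14\big(\min\{\gamma_0,0\}\big)^2<G. \ee
Equivalently, the equation $p_0^2\coth 1+\lambda^2+\gamma_0\lambda=G$ has a simple root $\lambda^*>0$. Then an analytic curve $s\mapsto(\lambda(s),Q(s),\eta(s))\in\R^2\times C^{2+\alpha}(\T)$ of solutions of \eqref{psi} passes through the laminar flow at $\lambda^*$, with $\eta(s)=s\cos x+O(s^2)$. The stream functions are $C^{2+\alpha}$ up to the boundary of each layer. The curve contains every non-laminar solution for which $|\lambda-\lambda^*|$, $\sup|\eta|$ and $\sup|\nabla(\tp+ay)|$ are sufficiently small.
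\end{theorem}

\begin{remark}\label{rem:sign2}\rm
The standard gradient estimate for harmonic functions controls the last quantity by $\|\eta\|_{C^{2+\alpha}}$. Uniqueness therefore holds in a neighborhood of $(\lambda^*,0)$ in $\R\times C^{2+\alpha}(\T)$.

In \cite[\S\S5--6]{WBS}, the terms $\lambda^2+\gamma_0\lambda$ enter the dispersion relation with the opposite sign, so the hypotheses there differ from \eqref{ulbc}. Our sign agrees with the Kelvin--Helmholtz relation and with the symbol in \cite{Mat}. The correction cannot be avoided. For $\gamma_0=0$ the printed hypothesis is $p_0^2\coth1>G$, and under it the argument of Remark \ref{rem:sign} rules out bifurcation.
\end{remark}

\subsection{The transformed problem}

Let $J_2=(p_0,0)$, $J_1=(0,\infty)$, $D=\T\times(p_0,\infty)$ and $I=\T\times\{0\}$. The space $E$ now consists of the even functions with $\nabla m\in L^2(D)$ that vanish at $p=p_0$ and have mean zero on $I$. Functions of bounded support are dense in it. The spaces $E_0$, $A$, $X$ and $X_0$ are defined as before.

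Streamline coordinates are unavailable at a critical layer, so we modify them. Fix $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$. If $m\in E$ is piecewise $C^1$ with small gradient, set
\be\label{twist} x=q,\qquad y=\frac pa+m(q,p),\qquad \tp=-p+\tfrac12\gamma\chi(p)m^2,\qquad \eta=m|_I. \ee
Then $\psi=0$ on the interface and $\psi=-p_0$ on the bed.

Every solution satisfying the smallness conditions of the theorem has this form. Indeed, $f=\tp+ay$ is harmonic and periodic, and its gradient tends to zero at infinity. By Fourier series, $\nabla f$ decays exponentially and $f$ is bounded. Its boundary values are $a\eta+\gamma\eta^2/2$ and $0$, so $f$ is uniformly small by the maximum principle. In each layer, the equation
\[ am+\tfrac12\gamma\chi\big(a(y-m)\big)m^2=f(x,y) \]
thus has a unique small solution $m(x,y)$. This solution has small gradient, and it equals $\eta$ on the interface, $0$ on the bed, and $f/a$ for large $y$. Hence $p=a(y-m)$ is a vertical coordinate in which \eqref{twist} holds, and $m\in E$.

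To obtain the weak form, put
\[ \beta=\gamma\chi m,\qquad S=\Big(\tp_x\tp_y,\ \tfrac12\big(\tp_y^2-\tp_x^2-a^2\big)\Big), \]
so that $\operatorname{div}S=\tp_y\Delta\tp$. Regarding $\beta$ and $\zeta\in E$ as functions of $(x,y)$, define
\be\label{N} \mathcal N(\zeta)=\iint_{\Omega_1\cup\Omega_2}\big(\nabla\tp\cdot\nabla(\beta\zeta)-S\cdot\nabla\zeta\big)\,dx\,dy+\int_\T\big(\tfrac12\gamma_0^2\eta^2-G\eta\big)\zeta|_I\,dx. \ee
On either side of the interface we have $\beta=\gamma\eta$, $\tp_y=\psi_y+\beta$ and $\tp_x=\psi_x=-\eta'\psi_y$. Consequently,
\[ (S-\beta\nabla\tp)\cdot(-\eta',1)=\tfrac12\big(|\nabla\psi|^2-a^2-\beta^2\big). \]
Suppose that $m\in X$, or that $\tp$ is harmonic. For $\zeta$ of bounded support, integration by parts gives
\[ \mathcal N(\zeta)=\iint_{\Omega_1\cup\Omega_2}(\tp_y-\beta)\,\Delta\tp\;\zeta\,dx\,dy+\frac12\int_\T\big(\jump{|\nabla\psi|^2-a^2}-2G\eta\big)\zeta|_I\,dx. \]
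The factor $\tp_y-\beta$ is close to $-a$, so it does not vanish. As in Lemma \ref{weak}, the first two lines of \eqref{psi} hold for some $Q$ if and only if $\mathcal N$ vanishes on $E$. For $m\in X$ the condition at infinity is automatic, since elements of $A$ tend to zero uniformly as $p\to\infty$.

\subsection{Proof of local bifurcation}

From \eqref{twist} we compute
\be\label{grad} \nabla\tp=(-\sigma m_q,\ \sigma+\beta),\qquad \sigma=-\frac{a+\beta-\frac12a\gamma\chi'm^2}{1+am_p}. \ee
To first order in $m$, therefore, $\nabla\tp=(am_q,-a+a^2m_p)$ and $S=-(a^2m_q,a^3m_p)$. To zeroth order, $\partial_x=\partial_q$, $\partial_y=a\partial_p$ and $dx\,dy=a^{-1}dq\,dp$. The first term in \eqref{N} thus linearizes to
\[ -\lambda\iint_{D_1}(\beta\zeta)_p\,dq\,dp=\gamma_0\lambda\int_Im\zeta\,dq. \]
So the linearization $\B_\lambda$ of $\mathcal N$ is \eqref{form} with $G$ replaced by $G-\gamma_0\lambda$.

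\smallskip
\pfthm{\ref{unb}}
The minimizer for $\kappa_n$ is now $e^{-np/\lambda}$ in the air, and
\[ \kappa_n(\lambda)=p_0^2\,n\coth n+\lambda^2n. \]
Hence $\kappa_1(\lambda^*)=G-\gamma_0\lambda^*$. The proofs of Lemma \ref{coercive}(i)--(ii) and Lemma \ref{solve} apply without change. Lemma \ref{coercive}(iii) holds because the root is simple:
\[ \partial_\lambda\B_\lambda(\varphi^*,\varphi^*)\big|_{\lambda=\lambda^*}=\pi(2\lambda^*+\gamma_0)\ne0. \]

In the variables $(q,p)$, the functional \eqref{N} has the form
\[ \iint_D(F\cdot\nabla\zeta+F_0\zeta)\,dq\,dp+\int_Ib\,\zeta\,dq,\qquad b=\tfrac12\gamma_0^2\eta^2-G\eta. \]
By \eqref{grad}, $F$ and $F_0$ are polynomials in $m$, $\nabla m$ and $1/(1+am_p)$ that vanish at $m=0$. Their coefficients are smooth in each layer and analytic in $\lambda$. The term $F_0$, and every term containing $m$ undifferentiated, is supported in the support of $\chi$. Since $\zeta=0$ on the bed, the whole expression equals $\iint_D\widetilde F\cdot\nabla\zeta\,dq\,dp$, where
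\[ \widetilde F=F+\Big(0,\ \int_p^\infty F_0(q,r)\,dr+b(q)\mathbf 1_{D_2}\Big). \]
Let $R$ be $\widetilde F$ minus its linearization in $m$ at $(\lambda^*,0)$. Then $\mathcal N=0$ is precisely \eqref{abstract}.

Property (R1) follows from the algebra property as before. Here we also use that $m\in X$ lies in $H^1(J;H^5)$ for every bounded interval $J\subset(p_0,\infty)$, so that $b\in H^5(\T)$. Property (R2) follows from the mean value theorem and the Poincar\'e and trace inequalities on $\T\times J$. Lemma \ref{reduce} now gives the curve and its uniqueness.

Finally, by \eqref{grad}, the coefficient of $m_{pp}$ in $\Delta\tp$ is $-\sigma a^2(1+m_q^2)/(1+am_p)^2$, which is bounded away from zero. So $\Delta\tp=0$ can be solved for $m_{pp}$, and the argument following \eqref{hpp} shows that $\nabla m(s)$ is analytic in $s$ with values in $C^{1+\alpha}(\overline{D_i})$. This gives the stated regularity. \qquad\endproof

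\Appendix\section*{}
For reference, we state the two abstract results used above.

\begin{theorem}[Lax--Milgram {\cite[Theorem 5.8]{GT}}]
Let $\B$ be a bounded bilinear form on a real Hilbert space, with $\B(w,w)\ge c_0\|w\|^2$ for some $c_0>0$. For each bounded linear functional $L$ there is a unique $w$ with $\B(w,\cdot)=L$, and $\|w\|\le\|L\|/c_0$.
\end{theorem}

\begin{theorem}[Analytic implicit function theorem {\cite[\S4.5]{BT}}]
Let $U,W,Z$ be Banach spaces, and let $\mathcal F$ be a real-analytic map from a neighborhood of $(\mu_0,w_0)\in U\times W$ into $Z$. Suppose that $\mathcal F(\mu_0,w_0)=0$ and that $\mathcal F_w(\mu_0,w_0)$ is an isomorphism. Then the zeros of $\mathcal F$ near $(\mu_0,w_0)$ form the graph of a real-analytic map $\mu\mapsto w(\mu)$ defined near $\mu_0$.
\end{theorem}

\end{document}
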